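\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,titlesec}

\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection.}{3pt}{}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\BMS}{m^{\operatorname{BMS}}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}

\title{A short proof of mixing of frame flow for rank one locally symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\Gamma$ be a Zariski dense discrete subgroup of a connected simple linear Lie group $G$ of real rank one. Winter proved that frame flow on $\Gamma\backslash G$ is mixing for the Bowen-Margulis-Sullivan measure whenever that measure is finite. We give a short, self-contained proof. A function invariant under both horospherical groups gives rise to a smooth function on the open Bruhat cell. This smooth function is annihilated by a horospherical subalgebra and by one tangent vector to the limit set, and these generate the Lie algebra of $G$.
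\end{abstract}

\section{Introduction}

\subsection{Background and results.}
Many counting and equidistribution theorems for a lattice in a simple Lie group come from the Howe-Moore theorem \cite{HM}. For a discrete group of infinite covolume in rank one, the same role is played by mixing of the Bowen-Margulis-Sullivan measure \cite{Rob}.

The setting is as follows. The group $G$ is a connected simple linear Lie group of real rank one, with symmetric space $X=G/K$ and unit tangent bundle $G/M$. Geodesic flow is right translation by a one-parameter group $A=\{a_t\}$ commuting with $M$. For a discrete subgroup $\Gamma<G$, right translation by $A$ on $\Gamma\backslash G$ is called frame flow. It preserves $\BMS$, the $M$ invariant lift of the Bowen-Margulis-Sullivan measure. Throughout the paper we suppose that
\[ \Gamma \text{ is Zariski dense in } G \text{ and } \BMS \text{ is finite.} \]
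In this situation geodesic flow is mixing, by the work of Babillot \cite{Bab} and Kim \cite{Kim}. Frame flow was considered by Flaminio and Spatzier \cite{FS} for geometrically finite real hyperbolic manifolds. The general theorem is due to Winter \cite[Theorem 1.1]{Win}, and our purpose is to give a simpler proof of it.

\begin{theorem}[Mixing of frame flow] \label{main}
If $\psi_1,\psi_2\in C_c(\Gamma\backslash G)$, then
\[ \lim_{|t|\to\infty}\int_{\Gamma\backslash G}\psi_1(xa_t)\psi_2(x)\,d\BMS(x)=\frac{\BMS(\psi_1)\,\BMS(\psi_2)}{|\BMS|}. \]
\end{theorem}

We allow $\Gamma$ to have torsion, and we allow $G$ to be $\SL_2(\R)$ or $\PSL_2(\R)$. As in \cite{Bab,Win}, mixing is deduced from a statement about the expanding and contracting horospherical groups $N^+$ and $N^-$.

\begin{theorem} \label{rigid}
Let $f_+,f_-:\Gamma\backslash G\to\R$ be Borel functions, right invariant under $N^+$ and $N^-$ respectively. If they agree $\BMS$ almost everywhere, then they are $\BMS$ almost everywhere constant.
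\end{theorem}

Winter proves Theorem \ref{rigid} by showing that a version of Brin's transitivity group is dense in $MA$. He treats $[M,M]$ using algebraicity of compact groups. For the abelianization of $MA$, he bounds its dimension using the classification of rank one groups, constructs a local submersion from the boundary to it, and proves that no open piece of the limit set lies in a smooth hypersurface. He then passes to measurable functions by approximating horospherical paths of arbitrary length, and concludes by ergodicity of geodesic flow.

There are other routes to such density statements. For $A$ there is Benoist's theorem on Jordan projections \cite{Ben}, \cite[Chapter 7]{BQ}. Oh and Sarkar \cite{OS} recently reproved it using Schottky coding, the Liv\v{s}ic theorem and the hypersurface property above, and they note that their method extends to $MA$. For the abelianization of $MA$ there are theorems of Guivarc'h and Raugi \cite{GR} and of Grama, Quint and Xiao \cite{GQX}. Under further hypotheses on $\Gamma$, Dolgopyat's method gives exponential mixing \cite{SW,CS,LPS}.

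The proof below needs no density theorem in $MA$, and it makes no distinction between $A$, the center of $M$ and $[M,M]$. It does not use the classification, loxodromic elements, the hypersurface property, or ergodicity of geodesic flow. Beyond basic analysis, its only inputs are the standard facts recalled in Section \ref{prelim}.

\subsection{Outline of the proof of Theorem \ref{main}.}
Take $f_\pm$ as in Theorem \ref{rigid} and smooth them along $MA$. Restrict to a typical $MA$ orbit, which we may take to be $MA$ itself. The restriction extends to a smooth function $\Phi$ on the open cell $N^+MAN^-$ that ignores the two outer factors. Going once around a quadrilateral of horospheres shows that, over the limit set, $\Phi$ is unchanged by certain left translations from $N^-$. We differentiate this identity in a single direction $Y\in\operatorname{Lie}(N^-)$ tangent to the limit set. The resulting equation is polynomial in the $N^+$ coordinate, so by Zariski density it holds on the whole cell. The vectors whose left derivatives annihilate $\Phi$ form a Lie algebra containing $\operatorname{Lie}(N^+)$ and $Y$. In rank one such an algebra is all of $\operatorname{Lie}(G)$, so $\Phi$ is constant. The Hopf argument then gives mixing.

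Several of these ideas are borrowed. The Hopf argument for mixing is Babillot's \cite{Bab}, and we give a version of Coud\`ene's Hilbert space form of it \cite{Cou}. Smoothing, and transport along horospheres, come from \cite{Bab,Win}. The $MA$ displacement around a quadrilateral is a cross ratio, and its first order expansion is combined with Zariski density in \cite[Chapter 7]{BQ}, \cite[Section 3]{Win} and \cite{SW,OS,GQX}. Generation of $G$ by $N^\pm$ is the usual last step in proofs of the Howe-Moore theorem. The step that appears to be new is to study the annihilator of $\Phi$ in the whole of $\operatorname{Lie}(G)$ instead of a subgroup of $MA$. This is why one arbitrary tangent direction suffices: Lie brackets supply all the others.

\subsection{Organization of the paper.}
Section \ref{prelim} collects background. Section \ref{smooth} contains the differentiation argument and involves no measures. Theorem \ref{rigid} is proved in Section \ref{measurable}, and Theorem \ref{main} in Section \ref{hopf}.

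\section{Preliminaries} \label{prelim}

For the structure theory recalled here see \cite[Chapters VI and VII]{Kna}. For limit sets and their measures see \cite[Chapter 1]{Rob}.

\subsection{Notation.}
Put $L=MA$, and let $d\ell$ be a Haar measure on this unimodular group. The horospherical groups are
\[ N^\pm=\{g\in G: a_{-t}ga_t\to e \text{ as } t\to\mp\infty\}. \]
They are normalized by $L$. The Lie algebras of $G$, $N^\pm$ and $L$ satisfy $\fg=\fn^+\oplus\mathfrak l\oplus\fn^-$, and $\exp:\fn^\pm\to N^\pm$ is a diffeomorphism. The letters $h$, $\ell$, $n$ always denote elements of $N^+$, $L$, $N^-$ respectively.

Let $o=K\in X$. For $g\in G$, let $g^\pm\in\partial X$ be the limit of $ga_to$ as $t\to\pm\infty$, so that $g^\pm=ge^\pm$. The map $g\mapsto(g^-,g^+)$ identifies $G/L$ with the space $\partial^2X$ of pairs of distinct boundary points.

\subsection{The group $M$.}
We need only one property of $M$.

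\begin{lemma} \label{connected}
Unless $G\cong\SL_2(\R)$, the groups $M$ and $L$ are connected.
\end{lemma}

\begin{proof}
The group $K$ is connected, and $K/M$ is the unit sphere in $\mathrm T_oX$. If $\dim X\geq3$ this sphere is simply connected, so $M$ is connected. If $\dim X=2$, the linear group $G$ is $\SL_2(\R)$ or $\PSL_2(\R)$, and in the second case $M$ is trivial.
\end{proof}

\subsection{Horospherical groups and the boundary.}
The stabilizer of $e^\pm$ is $LN^\mp$. The maps $h\mapsto h^+$ and $n\mapsto n^-$ are homeomorphisms
\[ N^+\to\partial X\setminus\{e^-\},\qquad N^-\to\partial X\setminus\{e^+\}. \]
A representative $w$ of the non-trivial element of the Weyl group exchanges $e^+$ and $e^-$ and conjugates $N^+$ to $N^-$. The next lemma is the main use of the rank one hypothesis.

\begin{lemma} \label{generate}
A Lie subalgebra $\fq\subset\fg$ that contains $\fn^+$ and a non-zero vector $Y\in\fn^-$ is equal to $\fg$.
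\end{lemma}

\begin{proof}
Let $n=\exp Y$. Then $n^-\neq e^-$, and $N^+$ is transitive on $\partial X\setminus\{e^-\}$, so $hne^-=e^+$ for some $h$. Thus $hn\in wLN^+$, and $\Ad(hn)\fn^+=\fn^-$. Both $h$ and $n$ lie in $\exp\fq$, so $\Ad(hn)$ preserves $\fq$. Hence $\fn^-\subset\fq$. The subalgebra generated by $\fn^+$ and $\fn^-$ is normalized by $\mathfrak l$, so it is a non-zero ideal of the simple algebra $\fg$.
\end{proof}

\subsection{The Bruhat decomposition and the limit set.}
Multiplication is a diffeomorphism from $N^+\times L\times N^-$ onto the open cell
\[ W=\{g\in G:g^+\neq e^-\}. \]
The set $W$ is Zariski open in $G$, and the projection $\zeta:W\to N^+$, $\zeta(h\ell n)=h$, is a regular map \cite[14.21 and \S21]{Bor}.

Let $\Lambda\subset\partial X$ be the limit set of $\Gamma$. A Zariski dense discrete group is non-elementary, so $\Lambda$ is an infinite, closed, $\Gamma$ invariant set without isolated points.

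\begin{lemma} \label{dense}
If $e^+\in\Lambda$, then $\{h:h^+\in\Lambda\}$ is Zariski dense in $N^+$.
\end{lemma}

\begin{proof}
The set $\Gamma\cap W$ is Zariski dense in $W$, so its image under the regular surjection $\zeta$ is Zariski dense in $N^+$. For $\gamma\in\Gamma\cap W$ we have $\zeta(\gamma)^+=\gamma e^+\in\Lambda$.
\end{proof}

\subsection{The Bowen-Margulis-Sullivan measure.}
Let $\sigma$ be the Patterson-Sullivan measure of $\Gamma$ based at $o$. It is a finite measure on $\partial X$ whose support is exactly $\Lambda$. Define a measure $\tilde m$ on $G$ by
\begin{equation} \label{product}
\int_G\psi\,d\tilde m=\int_{\partial^2X}\left(\int_L\psi(g\ell)\,d\ell\right)\kappa(g^-,g^+)\,d\sigma(g^-)\,d\sigma(g^+).
\end{equation}
Here $\kappa(g^-,g^+)=\exp\bigl(\delta\beta_{g^-}(o,go)+\delta\beta_{g^+}(o,go)\bigr)$, where $\delta$ is the critical exponent and $\beta$ is the Busemann function. All we use about $\kappa$ is that it is positive and makes $\tilde m$ left $\Gamma$ invariant. The measure induced by $\tilde m$ on $\Gamma\backslash G$ is $\BMS$. It is right $L$ invariant.

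\section{Smooth functions on the open cell} \label{smooth}

The following proposition is the main step of the proof.

\begin{proposition} \label{key}
Suppose that $e^+,e^-\in\Lambda$. Let $\varphi:L\to\R$ be smooth, and define $\Phi:W\to\R$ by $\Phi(h\ell n)=\varphi(\ell)$. Assume that
\begin{equation} \label{rectangle}
\Phi(n^{-1}h\ell)=\Phi(h\ell)\quad\text{for all }\ell\in L
\end{equation}
whenever $n^-$ and $h^+$ are distinct points of $\Lambda$. Then $\varphi$ is constant.
\end{proposition}

The condition $n^-\neq h^+$ says exactly that $n^{-1}h\ell\in W$, so (\ref{rectangle}) makes sense.

\subsection{Differentiating along the limit set: an example.} \label{example}
Let $G=\SL_2(k)$ with $k=\R$ or $\C$. Take $N^-$ upper triangular and $N^+$ lower triangular, and identify the diagonal group $L$ with $k^\times$ by the upper left entry. Then $\partial X=k\cup\{\infty\}$, $e^-=0$, $e^+=\infty$, and $\Phi(g)=\varphi(g_{11})$. If $n^-=\xi$ and $h^+=\eta$ are distinct points of $\Lambda\cap k^\times$, then
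\[ n=\begin{pmatrix}1&\xi\\0&1\end{pmatrix},\qquad h=\begin{pmatrix}1&0\\1/\eta&1\end{pmatrix}, \]
and (\ref{rectangle}) reads
\[ \varphi\bigl((1-\xi/\eta)z\bigr)=\varphi(z)\quad\text{for all }z\in k^\times. \]
Let $\xi\to0$ in $\Lambda$ along a sequence for which $\xi/|\xi|$ has a limit $y$. We obtain $d\varphi_z(yz/\eta)=0$. By Lemma \ref{dense} the numbers $1/\eta$ span $k$ over $\R$, so $\varphi$ is locally constant. For $k=\C$ this proves the proposition. For $k=\R$, the infinite set $\Lambda$ contains points with $\xi/\eta>1$. Then $1-\xi/\eta<0$, so $\varphi$ takes the same value on both components of $\R^\times$.

\subsection{Differentiating along the limit set: the general case.}
In general the derivative is polynomial rather than linear in $h$, and we finish with Lemma \ref{generate}.

\begin{proof}[Proof of Proposition \ref{key}]
For $Z\in\fg$, let $D_Z$ be the operator on $C^\infty(W)$ given by
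\[ D_Z\Psi(g)=\frac{d}{ds}\Big|_{s=0}\Psi(\exp(-sZ)g). \]
It is linear in $Z$, it commutes with right translation by $N^-$, and $[D_Z,D_{Z'}]=D_{[Z,Z']}$. Hence
\[ \fq=\{Z\in\fg: D_Z\Phi=0\text{ on }W\} \]
is a Lie subalgebra of $\fg$. It contains $\fn^+$, because $\Phi$ is left $N^+$ invariant.

Since $e^-$ is not isolated in $\Lambda$, there are $n_j\neq e$ in $N^-$ with $n_j\to e$ and $n_j^-\in\Lambda$. Fix a norm on $\fn^-$ and write $n_j=\exp(s_jY_j)$, with $\|Y_j\|=1$ and $0<s_j\to0$. After passing to a subsequence, $Y_j$ converges to a unit vector $Y\in\fn^-$. We claim that $Y\in\fq$.

Fix $\ell\in L$. If $h^+\in\Lambda$, then $n_j^-\neq h^+$ for large $j$, because $n_j^-\to e^-\neq h^+$. So (\ref{rectangle}) gives
\[ D_Y\Phi(h\ell)=\lim_{j\to\infty}\frac{\Phi(n_j^{-1}h\ell)-\Phi(h\ell)}{s_j}=0. \]
On the other hand, for every $h\in N^+$, left $N^+$ invariance of $\Phi$ gives
\[ D_Y\Phi(h\ell)=D_{\Ad(h^{-1})Y}\Phi(\ell). \]
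The right side is a fixed linear form evaluated at $\Ad(h^{-1})Y$, so it is a polynomial function of $h$. It vanishes when $h^+\in\Lambda$, and therefore vanishes identically by Lemma \ref{dense}. Thus $D_Y\Phi=0$ on $N^+L$. As $D_Y\Phi$ is right $N^-$ invariant, it vanishes on $W$. This proves the claim.

By Lemma \ref{generate} we have $\fq=\fg$, so $\Phi$ and $\varphi$ are locally constant. By Lemma \ref{connected}, either $L$ is connected and we are done, or $G\cong\SL_2(\R)$, which was treated in subsection \ref{example}.
\end{proof}

\section{Functions invariant under both horospherical groups} \label{measurable}

We now prove Theorem \ref{rigid}. Regard $f_+$ and $f_-$ as left $\Gamma$ invariant functions on $G$. After composing with $\arctan$, we may assume that they are bounded.

\subsection{Smoothing along $MA$.}
Let $E\subset\partial^2X$ be the Borel set of pairs $(g^-,g^+)\in\Lambda\times\Lambda$ such that $f_+(g\ell)=f_-(g\ell)$ for almost every $\ell\in L$. By (\ref{product}), $E$ has full $\sigma\times\sigma$ measure in $\partial^2X$. Fix $\rho\in C_c^\infty(L)$, non-negative and of integral one, and put
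\[ F_\pm(g)=\int_Lf_\pm(gu)\rho(u)\,du. \]
These functions have three properties.
\begin{itemize}
\item[(i)] $F_\pm$ is right $N^\pm$ invariant, because $L$ normalizes $N^\pm$.
\item[(ii)] For every $g$, the function $\ell\mapsto F_\pm(g\ell)=\int_Lf_\pm(gu)\rho(\ell^{-1}u)\,du$ is smooth.
\item[(iii)] $F_+(g)=F_-(g)$ for every $g$ with $(g^-,g^+)\in E$.
\end{itemize}

\subsection{Going around a quadrilateral.}
Call a pair $(\xi_0,\eta_0)\in E$ \emph{generic} if $(\xi_0,\eta)\in E$ for $\sigma$ almost every $\eta\neq\xi_0$, and $(\xi,\eta_0)\in E$ for $\sigma$ almost every $\xi\neq\eta_0$. By Fubini's theorem, almost every pair in $\partial^2X$ is generic.

\begin{lemma} \label{quadrilateral}
If $(\xi_0,\eta_0)$ is generic, then $F_-$ is constant on $\{g\in G:(\xi_0,g^+)\in E\}$.
\end{lemma}

\begin{proof}
Choose $g_0$ with $(g_0^-,g_0^+)=(\xi_0,\eta_0)$. Replace $\Gamma$ by $g_0^{-1}\Gamma g_0$ and $F_\pm$ by $g\mapsto F_\pm(g_0g)$, and move $\Lambda$, $\sigma$ and $E$ by $g_0^{-1}$. This preserves (i)--(iii) and reduces us to the case $(\xi_0,\eta_0)=(e^-,e^+)$. We check that the smooth function $\varphi=F_+|_L$ satisfies the hypothesis of Proposition \ref{key}.

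The pairs $(n^-,h^+)$ with $n^-\neq h^+$ form an open set $O\subset\partial^2X$. By genericity, for almost every point of $O$ the three pairs $(e^-,h^+)$, $(n^-,h^+)$ and $(n^-,e^+)$ lie in $E$. Take such a point and any $\ell\in L$, and write
\[ n^{-1}h\ell=h'\ell'n'\in N^+LN^-. \]
Consider the following five elements of $G$, listed above their endpoints.
\[
\begin{array}{ccccc}
\ell & h\ell & h\ell n'^{-1}=nh'\ell' & n\ell' & \ell'\\[2pt]
(e^-,e^+) & (e^-,h^+) & (n^-,h^+) & (n^-,e^+) & (e^-,e^+)
\end{array}
\]
By (iii), $F_+$ and $F_-$ agree at each of them. Consecutive elements differ by right multiplication by an element of $N^+$, $N^-$, $N^+$, $N^-$ in turn. By (i), the common value of $F_+$ and $F_-$ is therefore the same at all five. Hence
\[ \Phi(n^{-1}h\ell)=\varphi(\ell')=\varphi(\ell)=\Phi(h\ell). \]
So (\ref{rectangle}) holds at almost every point of $O$. For fixed $\ell$ its two sides are continuous on $O$, and $\sigma\times\sigma$ has support $\Lambda\times\Lambda$. It therefore holds at every point of $O\cap(\Lambda\times\Lambda)$.

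By Proposition \ref{key}, $\varphi$ is a constant $c$. If $(e^-,g^+)\in E$, then $g\in W$. Writing $g=h\ell n$ and using (i) and (iii), we get
\[ F_-(g)=F_-(h\ell)=F_+(h\ell)=F_+(\ell)=c. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
For each generic pair $(\xi_0,\eta_0)$, Lemma \ref{quadrilateral} and (\ref{product}) show that $F_-$ is $\tilde m$ almost everywhere constant on $\{g:g^+\neq\xi_0\}$. Since $\sigma$ has infinite support, we can choose two generic pairs with different first coordinates, and the two resulting sets cover $G$ and overlap in positive measure. So $F_-$ is almost everywhere constant.

The group $L$ acts isometrically on $L^2(\Gamma\backslash G,\BMS)$, and the action is strongly continuous because $C_c(\Gamma\backslash G)$ is dense. Hence $F_-\to f_-$ in $L^2$ as the support of $\rho$ shrinks to $e$. It follows that $f_-$ is almost everywhere constant.
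\end{proof}

\section{The Hopf argument and mixing of frame flow} \label{hopf}

It remains to deduce mixing from Theorem \ref{rigid}. This step is known \cite{Bab,Cou}, and we include a proof. Let $\mathcal H$ be the real Hilbert space $L^2(\Gamma\backslash G,\BMS)$, with the group of isometries $U_tf(x)=f(xa_t)$. Let $I^\pm\subset\mathcal H$ be the subspace of classes that contain a right $N^\pm$ invariant Borel function.

\begin{lemma} \label{limits}
The subspaces $I^\pm$ are closed. If $\psi\in C_c(\Gamma\backslash G)$ and $U_{t_k}\psi$ converges weakly to $f$ with $t_k\to\mp\infty$, then $f\in I^\pm$.
\end{lemma}

\begin{proof}
We treat $I^-$; the other case is symmetric. Suppose that $f$ is the $L^2$ limit of Borel functions $f_j$ satisfying
\begin{equation} \label{asymptotic}
f_j(xn)-f_j(x)\to0\quad\text{for all }x\in\Gamma\backslash G\text{ and }n\in N^-.
\end{equation}
A subsequence converges to $f$ almost everywhere. The set where it converges is $N^-$ invariant, and so is its limit. Extending the limit by zero, we see that $f\in I^-$. In particular $I^-$ is closed.

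Now let $t_k\to+\infty$. We have $xna_{t_k}=xa_{t_k}(a_{-t_k}na_{t_k})$ with $a_{-t_k}na_{t_k}\to e$, so the functions $U_{t_k}\psi$ satisfy (\ref{asymptotic}) by uniform continuity of $\psi$. By Mazur's lemma, their weak limit $f$ is the $L^2$ limit of functions $f_j$, where $f_j$ is a finite convex combination of the $U_{t_k}\psi$ with $k\geq j$. These also satisfy (\ref{asymptotic}), so $f\in I^-$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Consider the closed subspace
\[ \mathcal H_0=\{v\in\mathcal H:U_tv\to0\text{ weakly as }|t|\to\infty\}. \]
We claim that it contains $(I^-)^\perp$. Let $v\perp I^-$. By Lemma \ref{limits} and weak sequential compactness of balls, $\langle U_t\psi,v\rangle\to0$ as $t\to+\infty$ for every $\psi\in C_c(\Gamma\backslash G)$. By density the same holds for $\psi=v$. The function $t\mapsto\langle U_tv,v\rangle$ is even, so it tends to zero as $|t|\to\infty$. Consequently $\langle U_tv,v'\rangle\to0$ when $v'=U_sv$, and hence when $v'$ is in the closed span of the vectors $U_sv$. If $v'$ is orthogonal to that span, then $\langle U_tv,v'\rangle=0$ for all $t$. So $v\in\mathcal H_0$, as claimed.

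In the same way $\mathcal H_0$ contains $(I^+)^\perp$. Therefore $\mathcal H_0^\perp\subset I^+\cap I^-$, and by Theorem \ref{rigid} this intersection consists of the constants. So $\mathcal H_0$ contains every function of integral zero. We may assume that $\psi_1$ and $\psi_2$ are real. The theorem follows on taking $v=\psi_1-\BMS(\psi_1)/|\BMS|$ and pairing $U_tv$ with $\psi_2$.
\end{proof}

\begin{remark}
Conformality of $\sigma$ played no part. The proof applies to any finite measure on $\Gamma\backslash G$ whose lift has the form (\ref{product}), with $\kappa$ a positive Borel function and with the two copies of $\sigma$ replaced by any two finite measures of support $\Lambda$. Winter observed that his argument extends to such quasi-product measures when they are ergodic for geodesic flow. Here ergodicity is part of the conclusion.
\end{remark}

\end{document}
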